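\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A criterion for interpolation of abstract Ces\`aro spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0,X_1$ be Banach ideal spaces with the Fatou property on $(0,1)$, $(0,\infty)$ or $\mathbb N$, whose Ces\`aro spaces have full support. We find a necessary and sufficient condition for $\varphi(CX_0,CX_1)=C[\varphi(X_0,X_1)]$ to hold for all Calder\'on-Lozanovski\u{\i} constructions $\varphi$. No operator is assumed to be bounded. The condition is already forced by one Calder\'on product, or by the complex method with one parameter. It implies the corresponding formula for the real method, but not for every interpolation functor. We also show that the sufficient conditions of Le\'snik and Maligranda do give the formula for every functor, which answers their question on the finite interval, and we characterize the weighted Lebesgue couples for which the formula holds.
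\end{abstract}

\maketitle

\section{Definitions and basic facts}

Throughout, $I$ is $(0,1)$ or $(0,\infty)$ with the Lebesgue measure $m$, or $\mathbb N$ with the counting measure $m$. A {\it Banach ideal space} on $I$ is a Banach space $X$ of measurable functions such that $|f|\le|g|$ a.e. and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. The spaces from which we start always contain an a.e. positive function, that is, $\supp X=I$. The space $X$ has the {\it Fatou property} if its unit ball is closed under a.e. convergence. It is {\it symmetric} if membership and norm depend only on the nonincreasing rearrangement $f^*$. For a weight $w$ we put $\|f\|_{X(w)}=\|fw\|_X$.

We write $X=Y$ if the spaces coincide as sets. Their norms are then equivalent by the closed graph theorem. The letter $c$ denotes positive constants, and $i$ runs over $\{0,1\}$.

The Volterra, Ces\`aro and Copson operators are
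$$
Vf(x)=\int_{y\le x}f\,dm,\qquad Cf(x)=\frac{Vf(x)}x,\qquad C^*f(x)=\int_{y\ge x}\frac{f(y)}y\,dm(y).
$$
The {\it Ces\`aro space} $CX$, the {\it Copson space} $C^*X$, the {\it Tandori space} $\widetilde X$ and the space $VX$ are given by the norms in $X$ of $C|f|$, $C^*|f|$, $\widetilde f(x)=\esssup_{y\ge x}|f(y)|$ and $V|f|$, respectively. We put $Ces_p=CL^p$. Note that
$$
CX=VY\quad\text{isometrically, where } Y=X(1/x).
$$
Let $\chi_x$ be the characteristic function of $\{y\in I:y\ge x\}$. We call $Y$ {\it admissible} if $\chi_x\in Y$ for every $x\in I$. This is the same as $\supp VY=I$.

The {\it dilations} are $\sigma_\tau f(x)=f(x/\tau)\chi_I(x/\tau)$. On sequences, for an integer $a\ge2$, the operator $\sigma_a$ repeats each term $a$ times and $\sigma_{1/a}$ replaces consecutive groups of $a$ terms by their means. On symmetric spaces $\|\sigma_\tau\|\le\max(1,\tau)$ (see \cite{KPS82}).

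Let $\mathcal U$ be the class of nonzero, concave, positively homogeneous functions $\varphi:[0,\infty)^2\to[0,\infty)$. They are superadditive, nondecreasing in each variable and positive on $(0,\infty)^2$, and they satisfy the Jensen inequality $\int\varphi(f_0,f_1)\le\varphi(\int f_0,\int f_1)$. The {\it Calder\'on-Lozanovski\u{\i} space} $\varphi(X_0,X_1)$ has the norm
$$
\|f\|=\inf\{r>0:\ |f|\le r\varphi(f_0,f_1),\ f_i\ge0,\ \|f_i\|_{X_i}\le1\}.
$$
We call $\varphi\in\mathcal U$ {\it quasi-power} if there is $\lambda>1$ such that
\begin{equation}\label{qp}
\varphi(\lambda s,t)\ge2\varphi(s,t)\quad\text{and}\quad\varphi(s,\lambda t)\ge2\varphi(s,t)\qquad(s,t>0).
\end{equation}
Such a function vanishes on the axes and is continuous on $[0,\infty)^2$. The main example is $s^{1-\theta}t^\theta$ with $0<\theta<1$, which gives the {\it Calder\'on product} $X_0^{1-\theta}X_1^\theta$. The lower complex method is denoted by $[\cdot,\cdot]_\theta$. For interpolation functors we refer to \cite{BK91}.

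We study the equalities
\begin{align}
\varphi(CX_0,CX_1)&=C[\varphi(X_0,X_1)],\label{CL}\\
F(CX_0,CX_1)&=C[F(X_0,X_1)],\label{FF}
\end{align}
where $F$ is an interpolation functor. Multiplication by a weight is an isometry of couples. Hence both equalities are unchanged if $C$ is replaced by $V$ and $X_i$ by $Y_i=X_i(1/x)$. The inclusion ``$\subset$'' in \eqref{CL} always holds with norm at most one, by the Jensen inequality \cite[Theorem 2]{LM16}.

Real interpolation of the spaces $Ces_p$ was studied by Astashkin and Maligranda \cite{AM13}. Le\'snik and Maligranda \cite[Theorem 3]{LM16} proved \eqref{CL} for spaces with the Fatou property on which $C$ is bounded, under one more assumption. On $(0,\infty)$ and $\mathbb N$ a dilation has to be bounded, while on $(0,1)$ the spaces have to be symmetric with $C^*$ bounded. They deduced \eqref{FF} for the complex method when one of the spaces is order continuous. They also proved \eqref{FF} on $(0,\infty)$ when $C$ and $C^*$ are bounded, and asked for an analogue on $(0,1)$ \cite[Theorems 5, 6 and Problem 4]{LM16}.

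Later, Kiwerski and Tomaszewski \cite{KT24} extended the blocking technique of Grosse-Erdmann \cite{GE98} to symmetric spaces on $(0,\infty)$ and $\mathbb N$. They studied interpolation of Ces\`aro and Tandori spaces through the resulting amalgams. Berezhnoi \cite{Be20} computed the Calder\'on-Lozanovski\u{\i} construction for the related local Morrey spaces. We know of no earlier characterization of the general couples which satisfy \eqref{CL}.

Our model is the theory of Hardy-type subspaces of lattices. There Kalton \cite{Ka95} characterized good complex interpolation by the existence of BMO-majorants, and Kislyakov \cite{Ki02} and Rutsky \cite{Ru18} used fixed point theorems to study such majorants. We borrow this strategy, with different majorants and a different map. The following known results will be used.

\medskip
{\bf Theorem A.} {\it
\begin{itemize}
\item[(i)] {\rm(Shestakov \cite{Sh74})} The space $[X_0,X_1]_\theta$ is the closure of $X_0\cap X_1$ in $X_0^{1-\theta}X_1^\theta$, with the induced norm.
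\item[(ii)] {\rm(\cite[Theorem 3.5]{CN03}, \cite[Corollary 1]{BM05})} If $E_0,E_1,E$ have the Fatou property and full support, and $E_0^{1-\theta}E^\theta=E_1^{1-\theta}E^\theta$ for some $0<\theta<1$, then $E_0=E_1$.
\item[(iii)] {\rm(Boyd, see \cite[Chapter 3]{BS88})} On a symmetric space with the Fatou property, $C$ is bounded if and only if $\|\sigma_\tau\|=o(\tau)$ as $\tau\to\infty$, and $C^*$ is bounded if and only if $\|\sigma_\tau\|\to0$ as $\tau\to0$.
\item[(iv)] {\rm(Kakutani \cite{Ka41})} Let $\Psi$ be a map from a nonempty compact convex set $K\subset\mathbb R^d$ to nonempty convex subsets of $K$, with closed graph. Then $b\in\Psi(b)$ for some $b\in K$.
\end{itemize}}
\medskip

Section 2 contains the main result, Theorem \ref{main}, which is a necessary and sufficient condition for \eqref{CL}. Section 3 treats arbitrary functors and the cases of symmetric and weighted Lebesgue spaces. Section 4 concerns the real method. In Section 5 we show that Theorem \ref{main} cannot be extended in three natural directions. There we also discuss Copson and Tandori spaces and Problems 1 and 2 of \cite{LM16}.

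\section{Calder\'on-Lozanovski\u{\i} construction}

\begin{definition}
A couple $(Y_0,Y_1)$ of Banach ideal spaces on $I$ is {\it regular} if for any $g_0\in Y_0$ and $g_1\in Y_1$ there are $0<\delta\le1$ and nondecreasing functions $H_i:I\to(0,\infty)$, $H_i\in Y_i$, such that:
\begin{itemize}
\item[(R1)] for a.e. $x\in I$ the set
$$\{y\ge x:\ |g_0(y)|\le H_0(x),\ |g_1(y)|\le H_1(x)\}$$
has positive measure;
\item[(R2)] if $x<y$ and $H_i(y)\ge2H_i(x)$ for one index $i$, then $H_j(y)\ge(1+\delta)H_j(x)$ for both $j=0,1$.
\end{itemize}
\end{definition}

Condition (R1) holds, in particular, if $H_i\ge|g_i|$ and both $H_i$ are right continuous, after doubling them. Condition (R2) says that neither function can double while the other stays almost constant.

\begin{theorem}\label{main}
Let $X_0,X_1$ be Banach ideal spaces on $I$ with the Fatou property such that $\supp CX_i=I$, and let $Y_i=X_i(1/x)$. The following are equivalent.
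\begin{itemize}
\item[(a)] The couple $(Y_0,Y_1)$ is regular.
\item[(b)] Equality \eqref{CL} holds for every $\varphi\in\mathcal U$, with constants independent of $\varphi$.
\item[(c)] Equality \eqref{CL} holds for one quasi-power $\varphi$, for instance for one Calder\'on product.
\item[(d)] $[CX_0,CX_1]_\theta=C([X_0,X_1]_\theta)$ for every $0<\theta<1$.
\item[(e)] $[CX_0,CX_1]_\theta=C([X_0,X_1]_\theta)$ for one $0<\theta<1$.
\end{itemize}
\end{theorem}

We need three lemmas. The first one gives the sufficiency of regularity and does not use the Fatou property.

\begin{lemma}\label{suff}
Let $H_0,H_1$ satisfy {\rm(R1)} and {\rm(R2)} for $g_0,g_1$, and let $\varphi\in\mathcal U$. If $V|f|\le\varphi(|g_0|,|g_1|)$ a.e., then $|f|=\varphi(f_0,f_1)$ a.e. for some $f_i\ge0$ with $Vf_i\le12\delta^{-1}H_i$ a.e.
\end{lemma}

\proof
For a.e. $x$, condition (R1) provides $y\ge x$ such that
\begin{equation}\label{maj}
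V|f|(x)\le V|f|(y)\le\varphi(|g_0(y)|,|g_1(y)|)\le\varphi(H_0(x),H_1(x)).
\end{equation}
Consider the intervals $D_k=\{2^k\le H_0H_1<2^{k+1}\}$, keeping only those of positive measure, and put $h_{i,k}=\sup_{D_k}H_i$. Both $H_i$ are nondecreasing, so $h_{i,k}\le2H_i$ on $D_k$.

If $x\in D_k$, $y\in D_l$ and $l\ge k+3$, then $H_0H_1$ grows more than four times between $x$ and $y$. Thus one of the factors doubles, and (R2) gives $h_{i,l}\ge(1+\delta)h_{i,k}$ for both $i$. Summing separately over the residue classes modulo $3$, we get
$$
\sum_{k\le n}h_{i,k}\le\frac{3(1+\delta)}\delta\,h_{i,n}\le\frac{12}\delta H_i\quad\text{on }D_n.
$$
By \eqref{maj} we have $\int_{D_k}|f|\,dm\le\varphi(h_{0,k},h_{1,k})$. Hence the functions
$$
f_i=\sum_k\frac{h_{i,k}}{\varphi(h_{0,k},h_{1,k})}\,|f|\chi_{D_k}
$$
satisfy $\varphi(f_0,f_1)=|f|$ and $Vf_i\le\sum_{k\le n}h_{i,k}$ on $D_n$.
\endproof

In the next two lemmas $Y_0,Y_1$ are admissible spaces with the Fatou property, $\varphi$ is quasi-power, and for some $A\ge1$
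\begin{equation}\label{star}
\|f\|_{\varphi(VY_0,VY_1)}\le A\,\|f\|_{V[\varphi(Y_0,Y_1)]}\qquad\text{for all }f\in VY_0\cap VY_1.
\end{equation}
Given a grid $x_1<\dots<x_n$ in $I$ and $a\in[0,\infty)^n$, we put $S_a=\sum_ka_k\chi_{x_k}$.

\begin{lemma}\label{dirac}
If $\|S_a\|_{\varphi(Y_0,Y_1)}\le1$, then there are $b^0,b^1\in[0,\infty)^n$ such that $\|S_{b^i}\|_{Y_i}\le1$ and $a_k\le2A\varphi(b^0_k,b^1_k)$ for all $k$.
\end{lemma}

\proof
In the discrete case apply \eqref{star} to $f=\sum a_k\chi_{\{x_k\}}$. This gives $f\le2A\varphi(f_0,f_1)$ with $f_i\ge0$ and $\|Vf_i\|_{Y_i}\le1$. Take $b^i_k=f_i(x_k)$.

In the continuous case, for small $\varepsilon>0$, take $f=\varepsilon^{-1}\sum a_k\chi_{(x_k,x_k+\varepsilon)}$. Since $Vf\le S_a$, we again have $f\le2A\varphi(f_0,f_1)$ with $f_i\ge0$ and $\|Vf_i\|_{Y_i}\le1$. Put $b^i_k(\varepsilon)=\int_{x_k}^{x_k+\varepsilon}f_i$. The Jensen inequality and the ideal property give
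$$
a_k\le2A\varphi(b^0_k(\varepsilon),b^1_k(\varepsilon)),\qquad\Big\|\sum_kb^i_k(\varepsilon)\chi_{x_k+\varepsilon}\Big\|_{Y_i}\le1.
$$
The numbers $b^i_k(\varepsilon)$ stay bounded as $\varepsilon\to0$. Pass to a convergent subsequence and use the continuity of $\varphi$ and the Fatou property.
\endproof

\begin{lemma}\label{nec}
There is $\Lambda>1$, depending only on $A$ and on $\lambda$ from \eqref{qp}, with the following property. If $\|g_i\|_{Y_i}\le1$, then {\rm(R1)} and {\rm(R2)} hold with $\delta=1/\Lambda$ for some positive nondecreasing $H_i$ with $\|H_i\|_{Y_i}\le4\Lambda$.
\end{lemma}

\proof
Put $B=12A$. By iterating \eqref{qp}, choose $\Lambda>1$ such that
\begin{equation}\label{Lam}
\min\{\varphi(\Lambda s,t),\varphi(s,\Lambda t)\}\ge3\lambda B\,\varphi(s,t)\qquad(s,t>0).
\end{equation}
By admissibility, a suitable series of functions $\chi_x$ gives an everywhere positive nondecreasing $e_i$ with $\|e_i\|_{Y_i}\le1$. Put $u_i=|g_i|+e_i$. We abbreviate $u=(u_0,u_1)$ and $H=(H_0,H_1)$.

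\smallskip
{\it Step 1. A fixed point on a grid.} Fix $x_1<\dots<x_n$ and let
$$
K=\{b=(b^0,b^1):\ b^i\in[0,\infty)^n,\ \|S_{b^i}\|_{Y_i}\le1\}.
$$
This set is compact and convex. For $b\in K$ write $H_i=S_{b^i}$ and define
$$
G_k(b)=\essinf_{y\ge x_k}\varphi\big(u(y)+H(y)\big),\qquad P_k(b)=\varphi(H(x_k)),\qquad G_0=P_0=0.
$$
Both sequences are finite and nondecreasing in $k$, so
$$
a_k(b)=(G_k-G_{k-1})+(P_k-P_{k-1})\ge0.
$$
The functions $a_k$ are continuous on $K$. This is clear for $P_k$. For $G_k$, note that $u_i(y)\ge e_i(x_1)>0$ when $y\ge x_1$. Thus a change of $H_i$ by at most $\varepsilon e_i(x_1)$ changes $u_i+H_i$ there, and hence $G_k$, by a factor of at most $1+\varepsilon$.

From $x_k$ up to the next grid point we have $S_{a(b)}=G_k+P_k\le2\varphi(u+H)$ a.e. Since $\|u_i+H_i\|_{Y_i}\le3$, it follows that $\|S_{a(b)}\|_{\varphi(Y_0,Y_1)}\le6$. By Lemma \ref{dirac} the set
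$$
\Psi(b)=\{d\in K:\ a_k(b)\le B\varphi(d^0_k,d^1_k)\ \text{for }k=1,\dots,n\}
$$
is nonempty. It is convex because $\varphi$ is concave, and $\Psi$ has closed graph because $\varphi$ and $a_k$ are continuous. Theorem A(iv) gives $b\in\Psi(b)$.

Fix this $b$ and the corresponding $H$. Add the inequalities $a_k(b)\le B\varphi(b^0_k,b^1_k)$ over consecutive indices and use the superadditivity of $\varphi$. We obtain
\begin{gather}
\varphi(H(y))-\varphi(H(x))\le B\varphi\big(H(y)-H(x)\big)\qquad(x<y),\label{incr}\\
G_k\le B\varphi(H(x_k))\qquad(k=1,\dots,n).\label{GP}
\end{gather}
Since $G_k>0$ and $\varphi$ vanishes on the axes, both $H_i(x_k)$ are positive. By \eqref{GP}, the inequality $\varphi(u(y)+H(y))<2B\varphi(H(x_k))$ holds on a set of $y\ge x_k$ of positive measure. If $u_0(y)>\Lambda H_0(x_k)$ for such a $y$, then by \eqref{Lam}
$$
\varphi(u(y)+H(y))\ge\varphi(\Lambda H_0(x_k),H_1(x_k))\ge3\lambda B\varphi(H(x_k)),
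$$
which is impossible. The same applies to $u_1$. Therefore
\begin{equation}\label{R1grid}
m\{y\ge x_k:\ u_i(y)\le\Lambda H_i(x_k)\text{ for }i=0,1\}>0.
\end{equation}
In particular, $e_i(x_k)\le\Lambda H_i(x_k)$.

\smallskip
{\it Step 2. Passing to the limit.} Take an increasing sequence of grids whose union $\Gamma$ is dense in $I$; in the discrete case $\Gamma=I$. Let $H^{(n)}$ be the pairs from Step 1. We have $H^{(n)}_i(x)\le1/\|\chi_x\|_{Y_i}$. By Helly's selection theorem we may assume that $H^{(n)}$ converges everywhere to a pair $H$ of nondecreasing functions.

This pair satisfies \eqref{incr}, and $\|H_i\|_{Y_i}\le1$ by the Fatou property. Moreover $H_i\ge e_i/\Lambda$ on $\Gamma$, so $H_i>0$ everywhere. If $q\in\Gamma$, then $H_i^{(n)}(q)\le2H_i(q)$ for large $n$, and \eqref{R1grid} gives
$$
m\{y\ge q:\ u_i(y)\le2\Lambda H_i(q)\text{ for }i=0,1\}>0.
$$
For a.e. $x$ there is $q\in\Gamma$ with $q\ge x$ and $H_i(q)\le2H_i(x)$ for both $i$. Indeed, this holds at each common point of continuity, and with $q=x$ in the discrete case. Hence the functions $4\Lambda H_i$ satisfy (R1).

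\smallskip
{\it Step 3. Condition {\rm(R2)}.} Let $x<y$ and, say, $H_0(y)\ge2H_0(x)$. Put $(s,t)=H(y)$. By concavity in the first variable and \eqref{qp}, the left side of \eqref{incr} is at least
$$
\varphi(s,t)-\varphi(s/2,t)\ge\frac{\varphi(\lambda s,t)-\varphi(s,t)}{2(\lambda-1)}\ge\frac{\varphi(s,t)}{2\lambda}.
$$
If $H_1(y)-H_1(x)\le t/\Lambda$, then by \eqref{Lam} the right side of \eqref{incr} is at most $B\varphi(s,t/\Lambda)\le\varphi(s,t)/(3\lambda)$. This is a contradiction, so $H_1(y)\ge(1+1/\Lambda)H_1(x)$. Multiplying both functions by $4\Lambda$ does not affect (R2).
\endproof

\proof[Proof of Theorem \ref{main}]
We work with $V$ and $Y_i$. By Lemma \ref{suff}, (a) implies \eqref{CL} for every $\varphi$, and hence (c). Condition (c) implies \eqref{star}. So does (e), with $\varphi(s,t)=s^{1-\theta}t^\theta$, by Theorem A(i).

Assume \eqref{star}. Lemma \ref{nec} gives (a). Together with Lemma \ref{suff} it gives
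$$
\|f\|_{\psi(VY_0,VY_1)}\le48\Lambda^2\,\|f\|_{V[\psi(Y_0,Y_1)]}\qquad\text{for all }\psi\in\mathcal U,
$$
which is (b). Since (d) implies (e), it remains to deduce (d) from (b). We use Theorem A(i).

Suppose that $f_n\in VY_0\cap VY_1$ and $f_n\to f$ in $(VY_0)^{1-\theta}(VY_1)^\theta$. Since $\big|V|f_n|-V|f|\big|\le V|f_n-f|$, we have $V|f_n|\to V|f|$ in $Y_0^{1-\theta}Y_1^\theta$. Thus $[VY_0,VY_1]_\theta\subset V([Y_0,Y_1]_\theta)$.

Conversely, let $V|f|\in[Y_0,Y_1]_\theta$ and $\varepsilon>0$. Then $V|f|\le u+\varepsilon h_0^{1-\theta}h_1^\theta$ for some nonnegative $u\in Y_0\cap Y_1$ and $h_i$ with $\|h_i\|_{Y_i}\le1$. Take $M>\max_i\|u\|_{Y_i}$ and
$$
\psi(s,t)=M\min(s,t)+\varepsilon s^{1-\theta}t^\theta.
$$
We have $V|f|\le\psi(u/M+h_0,u/M+h_1)$, so $\|V|f|\|_{\psi(Y_0,Y_1)}\le2$. By (b),
$$
|f|\le cM\min(f_0,f_1)+c\varepsilon f_0^{1-\theta}f_1^\theta,\qquad\|f_i\|_{VY_i}\le1,
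$$
where $c$ does not depend on $M$ or $\varepsilon$. So $f$ lies within distance $c\varepsilon$ of $VY_0\cap VY_1$ in the Calder\'on product. Hence $f\in[VY_0,VY_1]_\theta$.
\endproof

\section{General interpolation functors}

To treat all functors we recover $f$ from $V|f|$ by a linear operator. This is the method of partial retractions, familiar for Hardy spaces (see \cite{KX00}).

\begin{lemma}\label{retr}
Let $(D_k)$ be a partition of $I$ into intervals of positive measure, numbered from left to right. Let $\mu_k\ll m$ be probability measures carried by $\{y\ge\sup D_k\}$, and put
$$
Rg(x)=\sum_{k\le n}\int|g|\,d\mu_k\qquad(x\in D_n).
$$
If $R$ is bounded on $Y_i=X_i(1/x)$ for $i=0,1$, then \eqref{FF} holds for every interpolation functor $F$, and \eqref{CL} holds for every $\varphi\in\mathcal U$.
\end{lemma}

\proof
Multiplications by bounded functions act on all our couples, so it suffices to consider $f\ge0$. The operator $V$ maps $VY_i$ into $Y_i$. Hence $f\in F(VY_0,VY_1)$ implies $Vf\in F(Y_0,Y_1)$.

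Now let $Vf\in Y_0+Y_1$. The numbers $\gamma_k=\int Vf\,d\mu_k$ are finite, and $\gamma_k\ge\int_{D_k}f\,dm$. The positive linear operator
$$
Sg=\sum_{\gamma_k>0}\frac1{\gamma_k}\Big(\int g\,d\mu_k\Big)f\chi_{D_k}
$$
satisfies $S(Vf)=f$ and $V|Sg|\le Rg$. Thus it maps $Y_i$ into $VY_i$, and $Vf\in F(Y_0,Y_1)$ implies $f\in F(VY_0,VY_1)$. Finally, $Vf\le\varphi(g_0,g_1)$ with $g_i\ge0$ implies $f\le\varphi(Sg_0,Sg_1)$ by the Jensen inequality.
\endproof

\begin{theorem}\label{functors}
Let $C$ be bounded on Banach ideal spaces $X_0,X_1$, and assume one of the following.
\begin{itemize}
\item[(i)] $I=(0,\infty)$ or $I=\mathbb N$, and for some $a>1$ (an integer if $I=\mathbb N$) at least one of the operators $\sigma_{1/a}$, $C^*$ is bounded on each $X_i$.
\item[(ii)] $I=(0,1)$, the spaces are symmetric, and $C^*$ is bounded on both.
\end{itemize}
Then \eqref{FF} holds for every interpolation functor, and \eqref{CL} holds for every $\varphi\in\mathcal U$.
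\end{theorem}

\proof
We apply Lemma \ref{retr} with $\mu_k$ the normalized restriction of $m$ to $D_{k+1}$. Write $g(x)=xh(x)$, where $h\in X_i$. We must estimate $Rg(x)/x$ in $X_i$.

(i) Let $D_k=I\cap[a^k,a^{k+1})$. Then $\int|g|\,d\mu_k\le\frac a{a-1}\int_{D_{k+1}}|h|\,dm$, so $Rg(x)\le\frac a{a-1}V|h|(a^2x)$. It remains to note that
\begin{equation}\label{half}
\frac{V|h|(a^2x)}x=a^2\,C(\sigma_{1/a}^2|h|)(x),\qquad\frac{V|h|(a^2x)}x\le C|h|(x)+a^2C^*|h|(x).
\end{equation}

(ii) Let $D_k=[2^{k-1},2^k)$ for $k<0$ and $D_k=[1-2^{-k-1},1-2^{-k-2})$ for $k\ge0$. Put $v(x)=1-x$. Then
\begin{equation}\label{size}
m(D_k)/2\le xv(x)\le2m(D_k)\qquad(x\in D_k).
\end{equation}
Hence $Rg(x)/x\le2Qh(x)$, where
$$
Qh(x)=\frac1x\sum_{k\le n+1}\int_{D_k}\frac{|h|}v\,dm\qquad(x\in D_n).
$$
The right end of $D_{n+1}$ is at most $\min(4x,3/4)$ if $x<1/2$, and at most $1-(1-x)/4$ if $x\ge1/2$. With $\check h(s)=h(1-s)$ we get
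\begin{equation}\label{Q}
Qh(x)\le\begin{cases}16\,C(\sigma_{1/4}|h|)(x),&x<1/2,\\[2pt]2\,(\sigma_4C^*|\check h|)(1-x),&x\ge1/2.\end{cases}
\end{equation}
Reflection and dilations are bounded on symmetric spaces, so $Q$ is bounded on $X_i$.
\endproof

Part (ii) answers Problem 4 of \cite{LM16}. Theorem \ref{functors} contains Theorems 3, 5(a)--(c) and 6 of that paper, without the Fatou property, order continuity or any condition on $F$. (Under the Fatou property, $\sigma_3$ is bounded on the K\"othe dual $X'$ exactly when $\sigma_{1/3}$ is bounded on $X$.) For symmetric spaces, part (i) can also be obtained from the block form in \cite{KT24}.

For symmetric spaces these assumptions have a converse. Let $D_k$ and $v$ be as above for $I=(0,1)$. In the other two cases let $D_k=I\cap[2^k,2^{k+1})$ and $v=1$, so that \eqref{size} remains true. Let $\mathbb E$ be the operator of averaging over the intervals $D_k$. It is a contraction on symmetric spaces with the Fatou property \cite[Chapter 2]{BS88}. Define the block space $X^\square$ by the norm $\|\mathbb E(v|f|)\|_X$. If $\mathbb E$ is bounded on $X_0$ and $X_1$, then
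\begin{equation}\label{block}
\varphi(X_0^\square,X_1^\square)=\varphi(X_0,X_1)^\square.
\end{equation}
Indeed, ``$\subset$'' is the Jensen inequality. If $\mathbb E(v|f|)\le\varphi(g_0,g_1)$ with $g_i\ge0$, then also $\mathbb E(v|f|)\le\varphi(\mathbb Eg_0,\mathbb Eg_1)$. The functions $f_i=|f|\,\mathbb Eg_i/\mathbb E(v|f|)$, with $0/0=0$, then satisfy $|f|\le\varphi(f_0,f_1)$ and $\mathbb E(vf_i)\le\mathbb Eg_i$.

\begin{lemma}\label{sym}
Let $X$ be a symmetric space with the Fatou property. If $I\ne(0,1)$, let $(P,T)=(I,C)$. If $I=(0,1)$, let $(P,T)$ be $((0,1/2),C)$ or $([1/2,1),C^*)$. Then $CX$ and $X^\square$ contain the same functions supported in $P$ if and only if $T$ is bounded on $X$.
\end{lemma}

\proof
By \eqref{size}, the value of $\mathbb E(v|f|)$ on $D_k$ is at most $c\inf_{D_{k+1}}C|f|$. Also $m(D_k)\le2m(D_{k+1})$. Hence $(\mathbb E(v|f|))^*\le c\,\sigma_2(C|f|)^*$, and $CX\subset X^\square$ always holds.

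Let $T$ be bounded and let $f\in X^\square$ be supported in $P$. Then $h=\mathbb E(v|f|)\in X$ is supported in $P$, and $C|f|\le cQh$. For $P=I$ we get $f\in CX$ from the first formula in \eqref{half} with $a=2$. For $I=(0,1)$ we use \eqref{Q} on $P$. Outside $P$ the function $C|f|$ is bounded, because $X\subset L^1$. Again $f\in CX$.

Conversely, suppose that the two spaces agree on $P$, and let $0\le h\in X$ be supported in $P$. Then $h/v\in X^\square$, so $C(h/v)\in X$. If $T=C$, this gives $Ch\in X$. If $T=C^*$, it gives $C^*\check h\in X$, since $C^*\check h(s)\le C(h/v)(1-s)$. For $I=(0,1)$, both $C$ and $C^*$ send integrable functions supported in $[1/2,1)$ to bounded functions. So in all cases the positive operator $T$ maps $X$ into $X$, and it is therefore bounded.
\endproof

\begin{theorem}\label{converse}
Let $X_0,X_1$ be symmetric spaces with the Fatou property such that \eqref{CL} holds for one Calder\'on product. If $C$ is bounded on one of the spaces, then it is bounded on both. For $I=(0,1)$ the same is true of $C^*$.
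\end{theorem}

\proof
Let $(P,T)$ be as in Lemma \ref{sym} and let $T$ be bounded on $X_1$. The space $X_\theta=X_0^{1-\theta}X_1^\theta$ is symmetric and has the Fatou property, and $\|\sigma_\tau\|_{X_\theta}\le\|\sigma_\tau\|_{X_0}^{1-\theta}\|\sigma_\tau\|_{X_1}^\theta$. By Theorem A(iii), $T$ is bounded on $X_\theta$. Restricting all spaces to $P$ and using Lemma \ref{sym} and \eqref{block}, we obtain
$$
(CX_0)^{1-\theta}(X_1^\square)^\theta=CX_\theta=X_\theta^\square=(X_0^\square)^{1-\theta}(X_1^\square)^\theta.
$$
In particular $CX_0$ has full support in $P$. Theorem A(ii) gives $CX_0=X_0^\square$ on $P$. By Lemma \ref{sym}, $T$ is bounded on $X_0$.
\endproof

\begin{corollary}\label{cor}
Let $X_0,X_1$ be symmetric spaces with the Fatou property. Suppose that $C$ is bounded on at least one of them and, if $I=(0,1)$, that $C^*$ is bounded on at least one of them. Then \eqref{CL} for one Calder\'on product, \eqref{FF} for all functors, and the boundedness of these operators on both spaces are equivalent.
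\end{corollary}

\proof
The first property implies the third by Theorem \ref{converse}, and the third implies the second by Theorem \ref{functors}. Assume the second. For the complex method it shows that $CX_0\ne\{0\}\ne CX_1$, because $C$ is bounded on $X_0^{1-\theta}X_1^\theta$ and so $C([X_0,X_1]_\theta)\neq\{0\}$. By symmetry both $CX_i$ have full support, and Theorem \ref{main} gives the first property.
\endproof

For example, on $(0,1)$ we have $[Ces_p,Ces_\infty]_\theta\ne Ces_{p/(1-\theta)}$ for $1<p<\infty$, by Theorems \ref{main} and \ref{converse}.

For weighted Lebesgue spaces the criterion becomes a reverse H\"older inequality.

\begin{theorem}\label{leb}
Let $X_i=L^{p_i}(w_i)$ with $1\le p_i<\infty$. Fix $0<\theta<1$, and put $1/p=(1-\theta)/p_0+\theta/p_1$ and $w=w_0^{1-\theta}w_1^\theta$. Let
$$
W_i(x)=\Big(\int_{y\ge x}\Big(\frac{w_i(y)}y\Big)^{p_i}dm\Big)^{1/p_i}
$$
be finite for all $x\in I$, and define $W$ in the same way from $p$ and $w$. The following are equivalent.
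\begin{itemize}
\item[(a)] $(CX_0)^{1-\theta}(CX_1)^\theta=C(L^p(w))$.
\item[(b)] $W_0^{1-\theta}W_1^\theta\le cW$ on $I$ for some constant $c$.
\item[(c)] Equality \eqref{FF} holds for every interpolation functor.
\end{itemize}
\end{theorem}

\proof
Theorem \ref{main} shows that (c) implies (a). Lemma \ref{dirac}, applied to $S_a=\chi_x/W(x)$, shows that (a) implies (b).

Assume (b). Put $d\nu_i=(w_i/y)^{p_i}dm$ and $d\nu=(w/y)^pdm$, so that $Y_i=L^{p_i}(\nu_i)$. Put also $N_i=W_i^{p_i}$, $N=W^p$, $\eta=p\theta/p_1$ and $\rho=\min(\eta,1-\eta)$. The H\"older inequality and (b) give
\begin{equation}\label{NN}
N\le N_0^{1-\eta}N_1^\eta\le c_0N.
\end{equation}
Consider the nonempty sets among $D_k=\{2^{-k-1}<N\le2^{-k}\}$. Let
$$
x_k=\sup D_k\in I,\qquad T_k=\{x\ge x_k:N(x)>2^{-k-2}\}.
$$
Then $N(x_k)\ge2^{-k-1}$ and $\nu(T_k)\ge N(x_k)/2$. Each point belongs to at most two sets $T_k$.

Fix $k$, and let $\alpha_i$ be the density of $\nu_i/N_i(x_k)$ on $T_k$. We have $\int\alpha_i\le1$ and, by \eqref{NN},
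$$
\frac1{2c_0}\le\int\alpha_0^{1-\eta}\alpha_1^\eta\le\Big(\int\min(\alpha_0,\alpha_1)\Big)^\rho\,2^{1-\rho}.
$$
So $\int\min(\alpha_0,\alpha_1)\ge\gamma:=(4c_0)^{-1/\rho}$. Let $\mu_k$ be the probability measure with density proportional to $\min(\alpha_0,\alpha_1)$. Then
$$
\mu_k\le\frac{\nu_i}{\gamma N_i(x_k)},\qquad N_i(x_l)\le(1-\gamma)N_i(x_k)\quad(l\ge k+2).
$$
The second inequality holds because $\nu_i(T_k)\ge\gamma N_i(x_k)$ and $x_l$ lies to the right of $T_k$.

For $x\in D_k$ both ratios $N_i(x)/N_i(x_k)$ are at least $1$, and by \eqref{NN} they are at most $c_1=(2c_0)^{1/\rho}$. Thus $\nu_i(D_k)\le c_1N_i(x_k)$. Put $r_k=\int|g|\,d\mu_k$. Using the geometric decay of $N_i(x_k)$ with Young's convolution inequality, and then the H\"older inequality, we get
\begin{align*}
\|Rg\|_{Y_i}^{p_i}&\le c_1\sum_nN_i(x_n)\Big(\sum_{k\le n}r_k\Big)^{p_i}\le c_2\sum_kN_i(x_k)r_k^{p_i}\\
&\le\frac{c_2}\gamma\sum_k\int_{T_k}|g|^{p_i}d\nu_i\le\frac{2c_2}\gamma\|g\|_{Y_i}^{p_i}.
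\end{align*}
Now (c) follows from Lemma \ref{retr}.
\endproof

\begin{example}
Boundedness of $C$ is neither necessary nor sufficient for \eqref{CL}. Recall that $C$ is bounded on $L^1(w_i)$ exactly when $W_i\le cw_i$.

On $(0,1)$ take $X_0=L^1$ and $X_1=L^1(\ln(e/x))$. Then $C$ is unbounded on both spaces. However, $W_i\approx\ln(1/x)\ln^i(e/x)$ and $W\approx\ln(1/x)\ln^\theta(e/x)$, so (b) holds.

On $\mathbb N$ let $w_0(n)=2^{-n}$ for even $n$ and $w_0(n)=2^{-n}/n$ for odd $n$. Define $w_1$ with the parities exchanged, and take $X_i=l^1(w_i)$. Then $W_i(n)\approx2^{-n}/n$, so $C$ is bounded on both spaces. But $W(n)\approx2^{-n}n^{-3/2}$ for $\theta=1/2$, so (b) fails.
\end{example}

\section{Real method}

Let $K(t,f;X_0,X_1)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}$. For a parameter lattice $G$, the space $(X_0,X_1)^K_G$ has the norm $\|K(\cdot,f;X_0,X_1)\|_G$. In contrast with the complex method, the real method on $(0,1)$ does not need $C^*$.

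\begin{theorem}\label{real}
Assume one of the following.
\begin{itemize}
\item[(i)] $X_0,X_1$ satisfy the assumptions and the equivalent conditions of Theorem \ref{main}.
\item[(ii)] $X_0,X_1$ are symmetric spaces on $(0,1)$ on which $C$ is bounded.
\end{itemize}
Then
$$
K(t,C|f|;X_0,X_1)\le K(t,f;CX_0,CX_1)\le c\,K(t,C|f|;X_0,X_1)
$$
with $c$ independent of $t$ and $f$. Consequently $(CX_0,CX_1)^K_G=C[(X_0,X_1)^K_G]$ for every $G$.
\end{theorem}

\proof
The first inequality follows from $C|f_0+f_1|\le C|f_0|+C|f_1|$. For the second, let $C|f|\le h_0+h_1$ with $0\le h_i\in X_i$. We may assume that $h_i\ne0$. We claim that there are nondecreasing $H_i\ge0$ such that
\begin{equation}\label{HH}
V|f|\le H_0+H_1\ \text{ a.e.},\qquad\|H_i(x)/x\|_{X_i}\le c\|h_i\|_{X_i}.
\end{equation}
In case (i), apply Lemma \ref{nec} to $g_i=xh_i/\|h_i\|_{X_i}$, multiply the resulting functions by $\|h_i\|_{X_i}$, and argue as in \eqref{maj}.

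In case (ii), for $x<1/2$ we have
$$
V|f|(x)\le\frac1x\int_x^{2x}V|f|\le2Vh_0(2x)+2Vh_1(2x).
$$
For $x\ge1/2$ we have $h_0+h_1\ge V|f|(x)$ a.e. on $(x,1)$. Hence
$$
V|f|(x)\le(h_0+h_1)^*\big(\tfrac{1-x}2\big)\le h_0^*\big(\tfrac{1-x}4\big)+h_1^*\big(\tfrac{1-x}4\big).
$$
So we can take
$$
H_i(x)=2\int_0^{\min(2x,1)}h_i+h_i^*\big(\tfrac{1-x}4\big)\chi_{[1/2,1)}(x),
$$
because $H_i(x)/x\le4C(\sigma_{1/2}h_i)(x)+2(\sigma_4h_i^*)(1-x)$. This proves \eqref{HH}.

Consider the intervals $E_k=\{2^k<V|f|\le2^{k+1}\}$ of positive measure. They cover the support of $f$ up to a null set. By \eqref{HH} and monotonicity, for each $k$ there is an index $i(k)$ with $H_{i(k)}\ge2^{k-1}$ a.e. on $E_k$. Put $f_i=\sum_{i(k)=i}f\chi_{E_k}$, so that $f=f_0+f_1$.

For $x\in E_n$, let $k\le n$ be the largest index with $i(k)=i$. If there is none, then $V|f_i|(x)=0$. Otherwise $V|f_i|(x)\le2^{k+1}\le4H_i(x)$ for a.e. such $x$. Hence $\|f_i\|_{CX_i}\le4c\|h_i\|_{X_i}$.
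\endproof

The assumption on $C$ in (ii) cannot be omitted, since $Ces_p$ is not an interpolation space between $Ces_1$ and $Ces_\infty$ on $(0,1)$ \cite{AM13}. The couple $(L^p,L^\infty)$ on $(0,1)$, $1<p<\infty$, satisfies (ii) but not (i).

\section{Additional remarks}

One might hope to add ``\eqref{FF} holds for every functor'' to the list in Theorem \ref{main}, as in Corollary \ref{cor} and Theorem \ref{leb}. This is impossible.

\begin{example}\label{notall}
For $r>1$ let $Y^r$ be the admissible sequence space with the Fatou property given by
$$
\|g\|_{Y^r}=\sup_nr^{-n}|g(2n-1)|+\sum_nr^{-n}\frac{|g(2n)|}n.
$$
Let $E=l^\infty\cap l^1(1/n)$ and $s_n=|f(2n-1)|+|f(2n)|$. Then
\begin{equation}\label{VYr}
\|f\|_{VY^r}\approx\|(r^{-n}s_n)\|_E.
\end{equation}
The lower estimate follows from $V|f|(2n+1)\ge V|f|(2n)\ge s_n$. The upper one follows by summing a geometric series of right shifts, which are contractions on $E$. So each of the scales $Y^r$ and $VY^r$ consists of one fixed space with the weight $r^{-n}$. Therefore
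$$
(VY^2)^{1/2}(VY^4)^{1/2}=VY^{\sqrt8}=V[(Y^2)^{1/2}(Y^4)^{1/2}],
$$
and $(Y^2,Y^4)$ is regular by Theorem \ref{main}.

Let $f(2n)=3^n$, $f(2n-1)=0$ and $g=Vf\in Y^4$. Let $F$ be the orbit functor: $F(A_0,A_1)$ consists of all $Sg$ with $S:(Y^2,Y^4)\to(A_0,A_1)$ bounded (see \cite{BK91}). Clearly $f\in V[F(Y^2,Y^4)]$. We show that $f\notin F(VY^2,VY^4)$.

Suppose that $f=Sg$ with $S:(Y^2,Y^4)\to(VY^2,VY^4)$, and put $\ell_n(h)=(Sh)(2n)$. By \eqref{VYr},
$$
\|(r^{-n}\ell_n(h))\|_E\le c\|h\|_{Y^r}\qquad(r=2,4).
$$
Write $g=g'+g''$, where $g'$ lives on the odd and $g''$ on the even integers. Splitting $g''$ at $2n$, we get
$$
|\ell_n(g'')|\le c\,2^n\sum_{k\le n}\frac{(3/2)^k}k+c\,4^n\sum_{k>n}\frac{(3/4)^k}k\le\frac{c\,3^n}n.
$$
Let $t_{nk}=\ell_n(\chi_{\{2k-1\}})$. Test $S$ on finite sums $\sum\pm r^k\chi_{\{2k-1\}}$ and average over the signs. The average of $|\sum\pm z_k|$ is at least $\max|z_k|$, so $\sum_nn^{-1}\sup_kr^{k-n}|t_{nk}|<\infty$ for $r=2,4$. Hence the numbers
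$$
\beta_n=\sup_k\max(2^{k-n},4^{k-n})|t_{nk}|
$$
satisfy $\sum\beta_n/n<\infty$. The coordinate expansion of $g'$ converges in $Y^4$, so $|\ell_n(g')|\le c\sum_k3^k|t_{nk}|\le c\,3^n\beta_n$. Since $\ell_n(g)=3^n$, we obtain $1\le c(\beta_n+1/n)$ for all $n$. This contradicts $\sum\beta_n/n<\infty$.
\end{example}

The quasi-power functions are exactly those which can serve as a test in Theorem \ref{main}(c).

\begin{example}
Let $\varphi\in\mathcal U$ not be quasi-power. For every $n$ there are $s_n,t_n>0$ with
$$
\min\{\varphi(ns_n,t_n),\varphi(s_n,nt_n)\}<2\varphi(s_n,t_n).
$$
By homogeneity we may assume that $s_{n+1}\ge2ns_n$ and $t_{n+1}\ge2nt_n$. Let $(u_0,u_1)$ equal $(ns_n,t_n)$ at $2n-1$ and $(s_n,nt_n)$ at $2n$. Put $Y_i=l^\infty(1/u_i)$. For $\psi\in\mathcal U$ we have $\psi(Y_0,Y_1)=l^\infty(1/\psi(u_0,u_1))$.

Each of the sequences $u=u_0,u_1,\psi(u_0,u_1)$ at least doubles from one pair of points to the next. Hence $V[l^\infty(1/u)]=l^\infty(1/\underline u)$, where $\underline u(x)=\inf_{y\ge x}u(y)$. It follows that $\psi(VY_0,VY_1)=V[\psi(Y_0,Y_1)]$ if and only if
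$$
\min\{\psi(ns_n,t_n),\psi(s_n,nt_n)\}\le c\,\psi(s_n,t_n)\quad\text{for all }n.
$$
This is true for $\psi=\varphi$ and false for $\psi=\sqrt{st}$.
\end{example}

\begin{example}
The Fatou property cannot be omitted from Theorem \ref{main}. On $(0,1)$ let $Y_1=L^\infty$, and let $Y_0$ be its subspace of functions tending essentially to $0$ at $0$. Then $VY_0=VY_1=L^1$, so \eqref{CL} holds for every $\varphi$. For $g_1=1$, condition (R1) forces $H_1\ge1$. Every positive nondecreasing $H_0\in Y_0$ doubles infinitely many times near $0$, so (R2) forces $H_1(0+)=0$. Thus the couple is not regular.
\end{example}

\begin{remark}[Copson and Tandori spaces]
The proofs in Section 2 use only that $I$ is an open interval of $\mathbb R$ or an interval of $\mathbb Z$, so they apply to $-I$. Hence Theorem \ref{main} holds with $C^*$ in place of $C$, if one takes $Y_i=X_i$ and reverses the order of $I$ in the definition of regularity.

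For Tandori spaces condition (R2) disappears. Let $X_i$ have the Fatou property, let $\supp\widetilde{X_i}=I$, and reverse the order of $I$ again. Consider the equality
$$
\varphi(\widetilde{X_0},\widetilde{X_1})=[\varphi(X_0,X_1)]^\sim.
$$
{\it It holds for one quasi-power $\varphi$ if and only if it holds for all $\varphi\in\mathcal U$, and if and only if any $g_i\in X_i$ admit nondecreasing $H_i\in X_i$ satisfying {\rm(R1)}.}

Indeed, ``$\subset$'' always holds \cite[Theorem 2]{LM16}, and (R1) turns $\widetilde f\le\varphi(|g_0|,|g_1|)$ into $|f|\le\varphi(H_0,H_1)$. Conversely, let the equality hold with constant $A$ for a quasi-power $\varphi$, and let $\|S_a\|_{\varphi(X_0,X_1)}\le1$. Then $S_a\le2A\varphi(h_0,h_1)$ with nondecreasing $h_i$ of norm at most one. Replacing $h_i$ by its essential infimum on each cell of the grid, we may take $h_i=S_{b^i}$. Use this instead of Lemma \ref{dirac} in the proof of Lemma \ref{nec}, and define $\Psi(b)$ by the inequalities $G_k(b)\le B\varphi(S_{d^0}(x_k),S_{d^1}(x_k))$. The fixed point satisfies \eqref{GP}, which is all that Steps 1 and 2 need for (R1).
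\end{remark}

\begin{remark}
Problems 1 and 2 of \cite{LM16} ask for $\varphi(L^1,CX)$ and $\varphi(Ces_1,CX)$ on $(0,1)$. Directly from the definitions,
$$
L^1=L^1(1/v)^\square,\qquad Ces_1=L^1(\ln(1/x))=L^1(\ln(e/x))^\square.
$$
Let $X$ be symmetric with the Fatou property, and let $C$ and $C^*$ be bounded on $X$. Then Lemma \ref{sym} and \eqref{block} give
\begin{align*}
\varphi(L^1,CX)&=\varphi(L^1(1/v),X)^\square,\\
\varphi(Ces_1,CX)&=\varphi(L^1(\ln(e/x)),X)^\square.
\end{align*}
For $CX=Ces_\infty$ the same formulas hold with $X$ on the right replaced by $L^\infty(0,1/2)\oplus L^1(1/v)[1/2,1)$, whose block space is $Ces_\infty$. In particular, \cite[Corollary 4(b)]{LM16} needs a correction near $x=1$: the space $\varphi(L^1,Ces_\infty)$ lies in $L^1$, while $Ces_p$ with $p<\infty$ does not.
\end{remark}

Corollary \ref{cor} and Theorem \ref{leb} settle the question of all functors only for the couples considered there. The general case remains open.

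\medskip
{\bf Problem.} Describe intrinsically the couples for which \eqref{FF} holds for every interpolation functor. By Theorem \ref{main} and Example \ref{notall}, among admissible couples with the Fatou property they form a proper subclass of the regular ones.

\begin{thebibliography}{KPS82}

\bibitem[AM13]{AM13} S. V. Astashkin and L. Maligranda, {\it Interpolation of Ces\`aro sequence and function spaces}, Studia Math. 215 (2013), 39--69.

\bibitem[BS88]{BS88} C. Bennett and R. Sharpley, {\it Interpolation of Operators}, Academic Press, Boston 1988.

\bibitem[Be20]{Be20} E. I. Berezhnoi, {\it Calculation of the Calder\'on-Lozanovskii construction for a couple of local Morrey spaces}, Eurasian Math. J. 11 (2020), no. 3, 21--34.

\bibitem[BM05]{BM05} E. I. Berezhnoi and L. Maligranda, {\it Representation of Banach ideal spaces and factorization of operators}, Canad. J. Math. 57 (2005), 897--940.

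\bibitem[BK91]{BK91} Yu. A. Brudny\u{\i} and N. Ya. Krugljak, {\it Interpolation Functors and Interpolation Spaces}, North-Holland, Amsterdam 1991.

\bibitem[CN03]{CN03} M. Cwikel and P. G. Nilsson, {\it Interpolation of weighted Banach lattices}, Mem. Amer. Math. Soc. 165 (2003), no. 787.

\bibitem[GE98]{GE98} K.-G. Grosse-Erdmann, {\it The Blocking Technique, Weighted Mean Operators and Hardy's Inequality}, Lecture Notes in Math. 1679, Springer, Berlin 1998.

\bibitem[Ka41]{Ka41} S. Kakutani, {\it A generalization of Brouwer's fixed point theorem}, Duke Math. J. 8 (1941), 457--459.

\bibitem[Ka95]{Ka95} N. J. Kalton, {\it Complex interpolation of Hardy-type subspaces}, Math. Nachr. 171 (1995), 227--258.

\bibitem[Ki02]{Ki02} S. V. Kislyakov, {\it On BMO-regular lattices of measurable functions}, Algebra i Analiz 14 (2002), no. 2, 117--135.

\bibitem[KX00]{KX00} S. V. Kislyakov and Q. Xu, {\it Partial retractions for weighted Hardy spaces}, Studia Math. 138 (2000), 251--264.

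\bibitem[KT24]{KT24} T. Kiwerski and J. Tomaszewski, {\it Arithmetic, interpolation and factorization of amalgams}, {\tt arXiv:2401.05526}.

\bibitem[KPS82]{KPS82} S. G. Krein, Yu. I. Petunin and E. M. Semenov, {\it Interpolation of Linear Operators}, Amer. Math. Soc., Providence 1982.

\bibitem[LM16]{LM16} K. Le\'snik and L. Maligranda, {\it Interpolation of abstract Ces\`aro, Copson and Tandori spaces}, Indag. Math. 27 (2016), 764--785. Statements are numbered as in {\tt arXiv:1502.05732}.

\bibitem[Ru18]{Ru18} D. V. Rutsky, {\it Real interpolation of Hardy-type spaces and BMO-regularity}, {\tt arXiv:1811.10128}.

\bibitem[Sh74]{Sh74} V. A. Shestakov, {\it On complex interpolation of Banach spaces of measurable functions}, Vestnik Leningrad. Univ. 19 (1974), 64--68.

\end{thebibliography}
\end{document}
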